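\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Sym}{Sym}

\title{The Algebraic Matroid of Symmetric Rank 2 Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the independent sets in the algebraic matroid of symmetric rank two matrices by a condition modulo $3$ on signed orderings of a graph, and we show that the associated Jacobian matroid is the same in every characteristic other than $2$. For graphs with few disjoint odd cycles we obtain criteria in terms of cycles alone, analogous to Bernstein's theorem. We also settle the caterpillar conjecture of Cai, Lee, and Yu. It holds for graphs without three disjoint odd cycles, it is false in general, and it cannot be repaired by allowing any bounded number of branches.
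\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ on $[n]$, with loops allowed, specifies a set of entries of an $n\times n$ symmetric matrix. Generic complex values in these entries can be completed to a symmetric matrix of rank at most $2$ exactly when $G$ is independent in the algebraic matroid $\cS_n$ of the variety of such matrices. This matroid has rank $2n-1$. It goes back to Kalai~\cite{Kal85} and was studied in connection with matrix completion in~\cite{SC10,JJT14}.

For skew-symmetric matrices of rank $2$, Bernstein proved that a graph is independent if and only if it has an acyclic orientation with no alternating closed trail~\cite{Ber17}. For bipartite graphs this also solves the problem for rectangular matrices. Brakensiek, Dhar, Gao, Gopi, and Larson showed that in the rectangular case the same condition describes the Jacobian matroid in every characteristic~\cite{BDGGL}. Tyomkyn extended this to the skew-symmetric case~\cite{Tyo26}.

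For symmetric matrices, Cai, Lee, and Yu indexed the cones of the tropical variety by \emph{symbic trees}, which consist of a trunk with pairs of branches attached~\cite{CLY24}. They showed that every basis of $\cS_n$ is a basis of the real linear matroid of a cone whose tree has caterpillar branches. They conjectured that a single pair of branches is always enough, and they asked for a combinatorial description of $\cS_n$.

Our main results are such a description and a resolution of the conjecture. We encode a tree by a signed ordering of the vertices that is cut into blocks, which we call a \emph{layout}. We prove that $G$ is independent if and only if it has a layout in which no nonempty set of edges can be signed so as to balance modulo $3$ (Theorem~\ref{thm:main}). The proof also shows that the Jacobian matroid is the same in all characteristics other than $2$. This is the symmetric counterpart of the results of~\cite{BDGGL,Tyo26}.

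The number of blocks needed is controlled by the odd cycles of $G$, where a loop counts as an odd cycle. A layout with the fewest blocks has an odd number of them, and if there are several then each contains an odd cycle (Theorem~\ref{thm:blocks}). Hence the conjecture is true for graphs without three vertex-disjoint odd cycles. It fails for a graph on five vertices (Example~\ref{ex:counter}). In fact, some bases require linearly many large branches (Theorem~\ref{thm:many}).

These results fall short of a good characterization. Like Bernstein's theorem, they certify independence, but they give neither a short certificate of dependence nor a deterministic polynomial time algorithm; see~\cite{GJJV} for the status of these questions. Moreover, the general criterion involves congruences. We eliminate them only for graphs with few disjoint odd cycles.

In Section~\ref{sec:layouts} we define layouts and state the characterization, which we prove in Section~\ref{sec:proof}. Section~\ref{sec:caterpillar} treats the caterpillar conjecture. In Section~\ref{sec:split} we extend Bernstein's criterion to bipartite graphs with arbitrary loops, and give a version for graphs without two disjoint odd cycles of length at least $3$. Section~\ref{sec:many} contains the lower bound on the number of branches.

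\section{Layouts}
\label{sec:layouts}

Throughout, $G$ is a graph on $[n]$ with edge set $E$. It may have loops but has no parallel edges. We write $K$ for an algebraically closed field of characteristic other than $2$.

Let $\one_F\in K^E$ be the indicator vector of $F\subseteq E$. For a vertex $i$, let $s_i\in K^E$ be the vector that counts the ends of each edge at $i$, so a loop at $i$ has coordinate $2$. Let $L=\spn(s_1,\dots,s_n)$. An \emph{odd pseudoforest} is a graph in which every component has at most one cycle and every cycle is odd. It is well known that $L=K^E$ if and only if $G$ is an odd pseudoforest~\cite{Zas82}.

\begin{definition}
A \emph{layout} $\Lambda$ consists of
\begin{enumerate}
\item a total order $\prec$ on $[n]$,
\item a sign $\eps_i=\pm1$ for each vertex $i$, and
\item a partition of $[n]$ into intervals $B_1\prec\dots\prec B_k$, called \emph{blocks}.
\end{enumerate}
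The \emph{top} of an edge $ij$ with $i\preceq j$ is $j$. An edge is \emph{mixed} if its ends lie in the same block and have opposite signs. The layout partitions $E$ into $n$ \emph{classes}, some of which may be empty:
\begin{itemize}
\item for each vertex $j$ that is not first in its block, the set $D_j$ of mixed edges with top $j$;
\item for each block $B$, the set $E_B$ of edges that are not mixed and have their top in $B$.
\end{itemize}
A \emph{balanced signing} is an assignment of $\pm1$ to a nonempty set of edges whose sum is divisible by $3$ on every class and at every vertex, with loops counted twice at their vertex.
\end{definition}

Let $U_\Lambda\subseteq K^E$ be spanned by $L$ and the indicator vectors of the classes. We call $\Lambda$ \emph{free over $K$} if $U_\Lambda=K^E$. This depends only on the characteristic. A balanced signing is a nonzero vector over $\FF_3$ orthogonal to $U_\Lambda$, so $\Lambda$ is free in characteristic $3$ exactly when it has no balanced signing. A free layout restricts to a free layout of every subgraph.

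The sum of the $s_i$ is twice the sum of the class vectors. Therefore
\begin{equation}\label{eq:count}
\dim U_\Lambda\le 2n-1,\quad\text{with equality only if every class is nonempty.}
\end{equation}

\begin{example}
Let $G=K_4$ with the order $1\prec2\prec3\prec4$. If all blocks are singletons, the nonempty classes are $\{12\}$, $\{13,23\}$ and $\{14,24,34\}$. Assigning $+1$ to $13,24$ and $-1$ to $14,23$ gives a balanced signing.

Now take a single block with signs $(-,+,+,+)$. The edges $12$, $13$ and $14$ each form a class, so a balanced signing would be supported on the triangle $234$. The vertex conditions make this impossible.
\end{example}

Every symmetric matrix of rank at most $2$ over $K$ has entries $x_{ij}=a_ib_j+a_jb_i$ for some $a,b\in K^n$. We regard the $x_{ij}$ as polynomials in $a$ and $b$.

\begin{theorem}\label{thm:main}
For every algebraically closed field $K$ of characteristic other than $2$, the following are equivalent.
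\begin{enumerate}
\item The polynomials $x_e$, $e\in E$, are algebraically independent over $K$.
\item The Jacobian matrix of these polynomials has rank $|E|$ over $K(a,b)$.
\item The graph $G$ has a layout that is free over $K$.
\item The graph $G$ has a layout with no balanced signing.
\end{enumerate}
In particular, $G$ is independent in $\cS_n$ if and only if (4) holds.
\end{theorem}

For bases in characteristic $0$, the equivalence of (1) and (3) restates \cite[Propositions 6.3 and 6.6]{CLY24}. The new content is that (2) and (3) remain equivalent to (1) in every odd characteristic. This is what yields (4).

We will need a second set of generators for $U_\Lambda$. Given signs and a set $X\subseteq[n]$, let $g_X$ be the indicator vector of the edges inside $X$ whose ends have opposite signs. Put
\[
U_0=L+\spn(\one_{D_j})_j=L+\spn(g_X\mid X\text{ is an initial segment of a block}).
\]
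Let $X_r=B_1\cup\dots\cup B_r$. Let $f_r$ be the indicator vector of the edges inside $X_r$, and let $u_r$ be that of the edges between $X_r$ and its complement. Then $U_\Lambda=U_0+\spn(f_1,\dots,f_k)$. Since $\sum_{i\in X_r}s_i=2f_r+u_r$ and $u_k=0$, we get
\begin{equation}\label{eq:cuts}
U_\Lambda=U_0+\spn(u_1,\dots,u_{k-1}).
\end{equation}
In particular, reversing the order of the blocks does not change $U_\Lambda$.

We now recall the connection with~\cite{CLY24}. A symbic tree has leaves $1,\dots,n,1',\dots,n'$ and an involution that swaps $i$ with $i'$. The fixed points form a path, called the \emph{trunk}. The trees that index maximal cones are called \emph{regular}, and they have two mirror image branches at each vertex of the trunk.

Let $B_r$ be the set of labels on the $r$th pair of branches. Choose one branch from each pair. Put $\eps_i=+1$ if $i$ lies on a chosen branch and $\eps_i=-1$ if $i'$ does. By \cite[Proposition 3.2]{CLY24}, the linear span of the cone projects onto the subspace of $\RR^E$ spanned by $L$ and one vector for each internal edge up to symmetry. The $r$th edge of the trunk gives $f_r$. An edge of a branch gives $g_X$, where $X$ is the set of labels beyond it. We say that $G$ is a \emph{basis of the tree} if $|E|=2n-1$ and these vectors span $\RR^E$.

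The sets $X$ arising from one branch form a laminar family: any two are nested or disjoint. If the branch is a caterpillar, they are the initial segments of an order on $B_r$. So a tree with caterpillar branches gives a layout, and the subspace above is $U_\Lambda$. Conversely, suppose $|E|=2n-1$ and $\Lambda$ is free. By~\eqref{eq:count}, in each block with at least two vertices the first two have opposite signs. Hence $\Lambda$ comes from a regular symbic tree.

\section{Proof of the characterization}
\label{sec:proof}

Let $\ell=(\ell_e)_{e\in E}$ be linear forms on a finite dimensional $K$-vector space $V$, some of which may be zero. For $v\in V$, let $\tau(v)\in K(V)^E$ have coordinate $\ell_e(v)/\ell_e$ if $\ell_e\ne0$, and coordinate $0$ otherwise. For a subspace $R\subseteq K^E$, we call the pair $(\ell,R)$ \emph{full} if $R$ and $\tau(V)$ span $K(V)^E$. When all the forms are zero, this means that $R=K^E$. For a hyperplane $H\subset V$, put
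\[
F_H=\{e\mid \ell_e\neq0,\ \ell_e|_H=0\},\qquad
(\ell,R)_H=(\ell|_H,\ R+K\one_{F_H}).
\]

The next three lemmas will give Theorem~\ref{thm:main}. The first is a matrix version of the classical residue argument for logarithmic forms on a hyperplane arrangement~\cite{OT92}. It plays the role of tropicalization, but it keeps track of ranks over $K$ rather than over $\RR$.

\begin{lemma}\label{lem:residue}
\leavevmode
\begin{enumerate}
\item[(a)] If $(\ell,R)_H$ is full for some hyperplane $H$, then $(\ell,R)$ is full.
\item[(b)] Suppose $(\ell,R)$ is full, and let $\nu\in V$ be nonzero. If some $\ell_e(\nu)$ is nonzero, then for at least one such $e$ the pair $(\ell,R)_H$ with $H=\ker\ell_e$ is full. Otherwise $(\ell,R)_H$ is full for every hyperplane $H$ not containing $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\ker h$. Choose $v_0$ with $h(v_0)=1$ and a basis $v_1,\dots,v_d$ of $H$. The vectors
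\begin{equation}\label{eq:limit}
h\,\tau(v_0),\ \tau(v_1),\ \dots,\ \tau(v_d)
\end{equation}
are regular at the generic point of $H$. The first restricts to $\one_{F_H}$, and the others restrict to the vectors $\tau(v_i)$ defined by $\ell|_H$. Rank cannot increase under restriction, which proves (a).

For (b), suppose first that all $\ell_e(\nu)$ vanish. Then $\tau(\nu)=0$ and the forms factor through the projection onto $H$ along $\nu$, so the claim is clear.

In the other case, divide $V$ by the common kernel of the forms. We may then assume that $\tau(V)$ spans a space of dimension $\dim V$. Choose vectors of $R$ that complete the image of a basis of $V$ to a basis of $K(V)^E$, and let $\Delta\neq0$ be the determinant of this basis. Changing the basis of $V$ multiplies $\Delta$ by a nonzero constant. Laplace expansion gives
\[
\Delta=\sum_S c_S\prod_{e\in S}\ell_e^{-1},\qquad c_S\in K,
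\]
where $S$ ranges over the sets for which $(\ell_e)_{e\in S}$ is a basis of $V^*$. In particular, $\Delta$ has at most a simple pole along each hyperplane.

Every such $S$ contains a form that is nonzero on $\nu$. So for general $t\in V$, the nonzero rational function $z\mapsto\Delta(t+z\nu)$ vanishes at infinity, and it must have a pole. Hence $\Delta$ has a pole along some $H=\ker\ell_e$ with $\ell_e(\nu)\ne0$. Then $h\Delta$ restricts to a nonzero function on $H$. By~\eqref{eq:limit}, the pair $(\ell,R)_H$ is full.
\end{proof}

\begin{lemma}\label{lem:initial}
If $G$ has a layout that is free in characteristic $0$, then the $x_e$, $e\in E$, are algebraically independent over every field of characteristic other than $2$.
\end{lemma}

\begin{proof}
For a vertex $j$ in the block $B$, substitute $a_j=\eps_jb_j\lambda_B(1+\delta_j)$. Here the $\lambda_B$ and $\delta_j$ are new variables, except that $\delta_j=0$ when $j$ is first in its block. Give all variables positive weights that are linearly independent over $\QQ$. Choose them so that the weights of the $\lambda_B$ decrease along the order, as do the weights of the $\delta_j$.

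Let $ij$ be an edge with top $j\in B$. Up to a factor $\pm1$ or $\pm2$, the lowest weight term of $x_{ij}$ is $b_ib_j\lambda_B\delta_j$ if the edge is mixed, and $b_ib_j\lambda_B$ otherwise. The exponent matrix of these monomials has columns
\[
s_i,\qquad \one_{D_j},\qquad \one_{E_B}+\sum_{j\in B}\one_{D_j}.
\]
These span $\QQ^E$, so the exponent vectors of the monomials are linearly independent. Distinct monomials in the $x_e$ therefore have distinct lowest weights, and they satisfy no linear relation.
\end{proof}

The third lemma is an elementary consequence of the midpoint identity for quadratic maps. That identity is familiar from Wang's theorem on the Jacobian conjecture~\cite{Wan80} and from averaging in rigidity theory. The case of Jacobian rank at most $2$ appears in~\cite{dB16}.

\begin{lemma}\label{lem:quadratic}
Let $\phi\colon K^N\to K^M$ be a polynomial map of degree at most $2$. Let $d$ be the dimension of its image and $\rho$ the generic rank of its differential. Then $d\le\rho$.
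\end{lemma}

\begin{proof}
Consider the pairs $(v,\xi)$ such that $d\phi_v$ has rank $\rho$ and $d\phi_v(\xi)=0$. They form a vector bundle $Y$ over a dense open subset of $K^N$, so $\dim Y=2N-\rho$. On $Y$ we have
\[
\phi(v+\xi)-\phi(v-\xi)=2\,d\phi_v(\xi)=0.
\]
The map $Y\to K^N$ sending $(v,\xi)$ to $v+\xi$ is dominant, as one sees by taking $\xi=0$. So its fiber over a general point $p$ has dimension $N-\rho$. Since $2\ne0$ in $K$, the map $(v,\xi)\mapsto v-\xi$ embeds this fiber in $\phi^{-1}(\phi(p))$, which has dimension $N-d$. Hence $N-\rho\le N-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:quadratic} shows that (1) implies (2).

Next we show that (2) implies (3). Make the birational change of variables $a_i=b_it_i$, so that $x_{ij}=b_ib_j(t_i+t_j)$. Let $V=K^n$ and $\ell_{ij}=t_i+t_j$. Divide the row of $e$ in the Jacobian matrix by $x_e$. The columns then become $s_i/b_i$ and $\tau(\mathbf e_i)$. So (2) says that $(\ell,L)$ is full.

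A layout determines a chain of $n$ successive hyperplanes, as follows. Go through the blocks in order. In a block $B$ with first vertex $o$, impose the equation $\eps_jt_j=\eps_ot_o$ for each later vertex $j\in B$ in turn, and then impose $t_o=0$. Because $2\neq0$, the set $F_H$ equals $D_j$ at the step for $j$, and it equals $E_B$ at the last step for $B$. At the end of the chain, the pair $(\ell,L)$ has become $(0,U_\Lambda)$.

We build a layout so that the pair stays full along its chain. Start a block with any unused vertex $o$, and give it the sign $+1$. Suppose that the block currently consists of the set $C$, and let $\nu=\sum_{i\in C}\eps_i\mathbf e_i$. On the current subspace, a form that is nonzero on $\nu$ is of one of two kinds:
\begin{itemize}
\item a multiple of $t_o$;
\item a form $\eps_it_o+t_j$ with $i\in C$ and $j$ unused.
\end{itemize}
By Lemma~\ref{lem:residue}(b), we can keep the pair full either by imposing $t_o=0$, which closes the block, or by appending an unused vertex $j$ with a suitable sign. If no form is nonzero on $\nu$, we close the block. After $n$ steps we have a layout with $U_\Lambda=K^E$, which proves (3).

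The generators of $U_\Lambda$ are integer vectors. So a layout that is free over $K$ is free in characteristic $0$. By Lemma~\ref{lem:initial}, condition (3) over $K$ implies condition (1) over every field of characteristic other than $2$. Thus (1), (2) and (3) are equivalent and do not depend on $K$. Finally, (4) is condition (3) over $\overline{\FF}_3$.
\end{proof}

The \emph{symmetric power matroid} $\mathrm S_n(r,p)$ of~\cite{BDGGL} is represented by the products $v_iv_j\in\Sym^2W$ with $i\le j$. Here $v_1,\dots,v_n$ are generic vectors in an $r$-dimensional space $W$ over a field of characteristic $p$.

\begin{corollary}
We have $\mathrm S_n(n-2,p)=\mathrm S_n(n-2,0)$ for all $n\geq 2$ and all odd primes $p$.
\end{corollary}

\begin{proof}
We use the duality argument of~\cite{BDGGL}. Take $W=K^n/\spn(a,b)$ for generic $a$ and $b$, and let $v_i$ be the image of $\mathbf e_i$. The kernel of $\Sym^2K^n\to\Sym^2W$ is $a\cdot K^n+b\cdot K^n$. After doubling the diagonal coordinates, this is the column space of the Jacobian matrix of all the $x_{ij}$. So $\mathrm S_n(n-2,p)$ is dual to the row matroid of that matrix, and Theorem~\ref{thm:main} applies.
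\end{proof}

The prime $2$ must be excluded. In characteristic $2$, the squares of three vectors in a plane are always dependent.

\section{Caterpillar symbic trees}
\label{sec:caterpillar}

A \emph{caterpillar symbic tree} has a one-vertex trunk, and its internal vertices form a path. Conjecture~6.4 of~\cite{CLY24} asserts that every basis of $\cS_n$ is a basis of a caterpillar symbic tree. By Section~\ref{sec:layouts}, this says that every basis has a free layout with one block. The following theorem describes the obstruction.

\begin{theorem}\label{thm:blocks}
Let $\Lambda$ be a free layout of $G$. Among the free layouts whose blocks are unions of blocks of $\Lambda$, choose one with the smallest number $k$ of blocks. Then $k$ is odd. If $k>1$, then every block contains an odd cycle of $G$.
\end{theorem}

We first show that a branch can always be turned into a caterpillar. Over $\RR$ this is the argument of \cite[Proposition 6.3]{CLY24}, which follows~\cite{Ber17}. For a set $B$ of signed vertices, let $\ell^B$ be the following family of forms on $K^B$. If $ij$ is an edge inside $B$ whose ends have opposite signs, then $\ell^B_{ij}=t_i+t_j$. All other forms are zero.

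\begin{lemma}\label{lem:laminar}
Let $B$ be a set of signed vertices and $R\subseteq K^E$ a subspace.
\begin{enumerate}
\item[(a)] If $R$ and the vectors $g_X$, for $X$ in a laminar family of subsets of $B$, span $K^E$, then $(\ell^B,R)$ is full.
\item[(b)] If $(\ell^B,R)$ is full, then $B$ has an order such that $R$ and the vectors $g_X$, for $X$ an initial segment, span $K^E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a partition of $B$, consider the subspace of $K^B$ on which $\eps_it_i$ is constant on each part. Merging two parts $X$ and $X'$ restricts this subspace to a hyperplane $H$, and $\one_{F_H}=g_{X\cup X'}-g_X-g_{X'}$. When only one part remains, all the forms are zero.

For (a), start from the singletons and merge parts so that every member of the laminar family occurs as a part. Then apply Lemma~\ref{lem:residue}(a) repeatedly.

For (b), grow one part $C$ from a single vertex, applying Lemma~\ref{lem:residue}(b) with $\nu=\sum_{i\in C}\eps_i\mathbf e_i$. The kernel of a form that is nonzero on $\nu$ is a hyperplane that merges $C$ with one further vertex. If there is no such form, any further vertex can be used. Order $B$ by the time at which its vertices join $C$.
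\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Assume $k>1$, and let $B_1,\dots,B_k$ be the blocks of the chosen layout. Fix $r$ with $1\le r<k$ and put
\[
U'=U_0+\spn(u_q\mid q\ne r).
\]
Let $y^+$ and $y^-$ be the indicator vectors of the edges between $B_r$ and $B_{r+1}$ whose ends have equal and opposite signs, respectively.

We claim that neither $U'+Ky^+$ nor $U'+Ky^-$ equals $K^E$. Negating all signs in $B_{r+1}$ exchanges $y^+$ and $y^-$ and does not change $U'$. So it is enough to consider
\[
y^-=g_{B_r\cup B_{r+1}}-g_{B_r}-g_{B_{r+1}}.
\]
The set $B_r\cup B_{r+1}$ and the initial segments of $B_r$ and $B_{r+1}$ form a laminar family. If $U'+Ky^-=K^E$, then Lemma~\ref{lem:laminar} and~\eqref{eq:cuts} give a free layout in which these two blocks are merged. This contradicts the choice of $k$ and proves the claim.

Since $U'+Ku_r=K^E$, the claim shows that $U'$ is a hyperplane containing $y^+$ and $y^-$ but not $u_r$. This holds for every $r$, so
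\begin{equation}\label{eq:basis}
u_1,\dots,u_{k-1}\ \text{ form a basis of }\ K^E/U_0.
\end{equation}

Now swap $B_r$ and $B_{r+1}$. The space $U_0$ and the vectors $u_q$ with $q\ne r$ do not change. With the convention $u_0=u_k=0$, the vector $u_r$ is replaced by
\[
u_{r-1}+u_{r+1}-u_r+2(y^++y^-)\equiv-u_r\pmod{U'}.
\]
So the swap negates the determinant of the basis~\eqref{eq:basis}. The new layout is again free with $k$ blocks, and the argument can be repeated. Hence every order of the blocks is free.

Reversing the order of the blocks takes $\binom k2$ adjacent swaps, so it multiplies the determinant by $(-1)^{\binom k2}$. It also simply reverses the list $u_1,\dots,u_{k-1}$, so it multiplies the determinant by $(-1)^{\binom{k-1}2}$. As $-1\ne1$ in $K$, the number $k$ is odd.

Finally, suppose that some block $B$ induces a bipartite graph. Move it to the first position. Let $R$ be spanned by $L$ and the class vectors of the other blocks. Let $\ell$ be the family on $K^B$ with $\ell_{ij}=t_i+t_j$ for all edges inside $B$ and with all other forms zero. The chain of hyperplanes for $B$ from the proof of Theorem~\ref{thm:main} produces exactly the classes of $B$. So $(\ell,R)$ is full by Lemma~\ref{lem:residue}(a).

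Replace the signs on $B$ by a proper $2$-coloring, so that $\ell=\ell^B$. Lemma~\ref{lem:laminar}(b) gives a free layout with the same blocks in which every edge inside $B$ is mixed. In this layout $f_1=g_B\in U_0$, and so $u_1\in U_0$. This contradicts~\eqref{eq:basis}, which applies because the layout again has $k$ blocks.
\end{proof}

Layouts with one block have a simple description. A \emph{threshold splitting} of $G$ is a vector $w\in\RR^n$ with $w_i+w_j\ne0$ for every edge $ij$, such that each of
\[
\{ij\in E\mid w_i+w_j>0\}\qquad\text{and}\qquad\{ij\in E\mid w_i+w_j<0\}
\]
is an odd pseudoforest. This is the sufficient condition for independence that comes from Draisma's linear partition bound for secant varieties~\cite{Dra08}.

\begin{theorem}\label{thm:threshold}
A graph has a free layout with one block if and only if it has a threshold splitting. A graph without three vertex-disjoint odd cycles is independent in $\cS_n$ if and only if it has a threshold splitting. In particular, the caterpillar conjecture holds for all bases without three vertex-disjoint odd cycles.
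\end{theorem}

\begin{proof}
In a layout with one block, color each edge by the sign of its earlier end. This is the sign of $w_i+w_j$ when $w_i$ has sign $\eps_i$ and the numbers $|w_i|$ decrease along the order. After a small perturbation, every $w$ with nonzero edge sums arises in this way.

The edges at $j$ of color $-\eps_j$ are those of $D_j$, where we put $D_j=\emptyset$ for the first vertex. So $\one_{D_j}$ and $s_j-\one_{D_j}$ are the vectors of the vertex $j$ in the two color classes. By~\eqref{eq:cuts}, these vectors span $U_\Lambda$. Hence the layout is free exactly when both color classes are odd pseudoforests. The remaining statements follow from Theorems~\ref{thm:main} and~\ref{thm:blocks}.
\end{proof}

The following example disproves the conjecture and shows that the number three is best possible.

\begin{example}\label{ex:counter}
Let $\Gamma$ be the complete bipartite graph with parts $\{1,3,5\}$ and $\{2,4\}$, together with loops at $1$, $3$ and $5$. It specifies the starred entries of
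\[
\begin{bmatrix}
*&*&?&*&?\\
*&?&*&?&*\\
?&*&*&*&?\\
*&?&*&?&*\\
?&*&?&*&*
\end{bmatrix}.
\]
Take the layout with five singleton blocks in the natural order. The nonempty classes are
\[
\{11\},\quad\{12\},\quad\{23,33\},\quad\{14,34\},\quad\{25,45,55\}.
\]
A balanced signing must vanish on $11$ and $12$. It then vanishes successively on $14$ (vertex $1$), $34$ (class), and $45$ (vertex $4$). Vertex $3$ and the class $\{23,33\}$ force it to vanish on $23$ and $33$. It then vanishes on $25$ (vertex $2$) and $55$ (class). So there is no balanced signing. Since $\Gamma$ has nine edges, it is a basis of $\cS_5$.

Suppose that $w$ is a threshold splitting of $\Gamma$. Each looped vertex has three edges: its loop, its edge to $2$, and its edge to $4$. Two of the looped vertices, say $i$ and $j$, have the same majority color. After negating $w$ if necessary, this color is positive, and we may assume $w_i\le w_j$. Whenever one of the three edges at $i$ is positive, so is the corresponding edge at $j$. The positive edges therefore contain either the $4$-cycle on $i,2,j,4$, or two loops joined by a path. Neither is allowed in an odd pseudoforest. Thus $\Gamma$ is not a basis of any caterpillar symbic tree.
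\end{example}

\section{Split graphs}
\label{sec:split}

In this section we refine layouts instead of coarsening them. This gives a criterion in which loops are unrestricted.

Fix a total order on $[n]$ and an interval $B$, possibly empty, whose vertices have signs. The \emph{split graph} has vertices $j$ and $j^*$ for $j\in[n]$. An edge $ij$ of $G$ with $i\preceq j$ is kept as $ij$ in two cases:
\begin{itemize}
\item $j\in B$ and $i\notin B$;
\item $i,j\in B$ and $\eps_i=\eps_j$.
\end{itemize}
Every other edge becomes $ij^*$.

\begin{theorem}\label{thm:split}
If some split graph of $G$ is an odd pseudoforest, then $G$ is independent in $\cS_n$. The converse holds if $G$ has no two vertex-disjoint odd cycles of length at least $3$.

If every odd cycle of $G$ is a loop, we may take $B=\emptyset$. In that case $G$ is independent if and only if it has an orientation with no directed cycle other than loops and no alternating closed trail.
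\end{theorem}

Here a loop is an arc from a vertex to itself. An alternating closed trail traverses distinct arcs, alternately forward and backward.

\begin{proof}
Consider the layout whose blocks are $B$, if it is nonempty, and the singletons outside $B$. The edges at $j^*$ form the set $D_j$ when $j\in B$, and the class $E_{\{j\}}$ when $j\notin B$. The vectors of $j$ and $j^*$ in the split graph add up to $s_j$. The one remaining class vector $\one_{E_B}$ is redundant, because the class vectors sum to $\frac12\sum_is_i$. So $U_\Lambda$ is spanned by the vertex vectors of the split graph, and the layout is free exactly when the split graph is an odd pseudoforest.

When $B=\emptyset$ the split graph is bipartite, so the condition says that it is a forest. Orient each edge of $G$ toward its top. Closed trails of the split graph are then the alternating closed trails of $G$. Every orientation with no directed cycle other than loops arises in this way.

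It remains to show that in a free layout with the largest possible number of blocks, every block $C$ with $|C|\ge2$ contains an odd cycle of length at least $3$. Suppose that $C$ does not. Let $R$ be spanned by $L$ and the class vectors of the other blocks. Define forms on $K^C$ by $\ell_{ij}=t_i+t_j$ for the edges with top in $C$, where $t_i=0$ if $i\notin C$. Let all other forms be zero. The chain of hyperplanes for $C$ and Lemma~\ref{lem:residue}(a) show that $(\ell,R)$ is full.

Let $\eta\colon C\to\{\pm1\}$ be a proper $2$-coloring of the non-loop edges inside $C$. We now set the coordinates to zero one at a time. If $C'$ is the set of remaining coordinates, apply Lemma~\ref{lem:residue}(b) with $\nu=\sum_{i\in C'}\eta_i\mathbf e_i$. The form of a non-loop edge inside $C'$ vanishes on $\nu$, so every form that is nonzero on $\nu$ is a multiple of a coordinate. We can therefore keep the pair full by imposing $t_j=0$ for some $j\in C'$.

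The corresponding set $F_H$ consists of the loop at $j$, if there is one, and the edges from $j$ to earlier blocks and to $C\setminus C'$. This is the class of a singleton block $\{j\}$. So $C$ can be replaced by singleton blocks without losing freeness, which is a contradiction.
\end{proof}

\section{Bases that need many branches}
\label{sec:many}

The graph $\Gamma$ is a basis of a tree in which every branch is a single leaf. One might hope to repair the conjecture by allowing a long trunk with boundedly many larger branches. This also fails, even for graphs without loops.

\begin{theorem}\label{thm:many}
For every $m\ge1$ there is a loopless basis $G_m$ of $\cS_{17m}$ with the following property. Every symbic tree of which $G_m$ is a basis has at least $m+1$ pairs of branches with at least five leaves on each branch.
\end{theorem}

The construction replaces loops by a graph that cannot be spread over several blocks. Let $Q$ be the complete graph on $\{1,\dots,5\}$ with the edge $45$ removed.

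\begin{lemma}\label{lem:Q}
The graph $Q$ is a basis of $\cS_5$, and every free layout of $Q$ has one block.
\end{lemma}

\begin{proof}
For $w=(3,-2,-4,5,-1)$, the positive edges are $12,14,24,34,15$ and the negative edges are $23,25,35,13$. This is a threshold splitting. Since $Q$ has nine edges, it is a basis.

In a free layout of $Q$, every class is nonempty by~\eqref{eq:count}. So the mixed edges connect the first block, and that block also contains an edge whose ends have the same sign. Hence it contains an odd cycle. By~\eqref{eq:cuts} we may reverse the order of the blocks, so the last block contains an odd cycle too. Since $Q$ has no two disjoint odd cycles, there is only one block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
We work over $\CC$. Let $G_1$ be obtained from $\Gamma$ by replacing each of its three loops by a copy of $Q$, glued at that vertex only. It has $17$ vertices and $33$ edges. Let $G_m$ be obtained by connecting $m$ disjoint copies of $G_1$ with $m-1$ bridges.

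We first check that $G_m$ is a basis. It has $2n-1$ edges, where $n=17m$. By Lemma~\ref{lem:Q}, its closure contains the loops at all vertices of the copies of $Q$. It therefore contains the copies of $\Gamma$, and then, by Example~\ref{ex:counter}, the loops at the remaining vertices. So the closure contains a spanning tree together with all $n$ loops. That graph has $2n-1$ edges. It is independent by Theorem~\ref{thm:split}: order the tree outward from a root and take $B=\emptyset$. Hence $G_m$ spans $\cS_n$ and is a basis.

Next we show that $G_1$ has no free layout with one block. A fixed layout assigns a nonzero row vector to every pair of vertices, including the loops, and it is free for a graph exactly when the rows of its edges are independent. By~\eqref{eq:count}, the rows of the pairs inside any five vertices have rank at most $9$. Suppose that the rows of $G_1$ are independent. Then the row of each deleted loop lies in the span of the rows of its copy of $Q$. It follows that the rows of $\Gamma$ are independent. For a layout with one block, this contradicts Example~\ref{ex:counter}.

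Now let $G_m$ be a basis of a symbic tree. Applying Lemma~\ref{lem:laminar} to each pair of branches gives a free layout $\Lambda$ whose blocks are the label sets of these pairs. Let $\Lambda'$ be the coarser layout provided by Theorem~\ref{thm:blocks}, and let $k$ be its number of blocks. By~\eqref{eq:cuts}, the space $U_0$ of $\Lambda'$ has codimension at most $k-1$.

On the other hand, $U_0$ does not project onto the coordinate space of any copy of $G_1$. Indeed, the projection is spanned by the vertex vectors of that copy and the vectors $g_X$ of a laminar family. If it were surjective, Lemma~\ref{lem:laminar} would give a free layout of $G_1$ with one block. So each copy supports a nonzero vector orthogonal to $U_0$. These $m$ vectors have disjoint supports, and hence $k\ge m+1$.

By Theorem~\ref{thm:blocks}, each block of $\Lambda'$ contains an odd cycle. Every odd cycle of $G_m$ lies in a copy of $Q$. By Lemma~\ref{lem:Q}, each copy of $Q$ lies in a single block of $\Lambda$. So every block of $\Lambda'$ contains a block of $\Lambda$ with at least five vertices, and there are at least $m+1$ such blocks.
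\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:split} is also best possible. Replace only two of the loops of $\Gamma$ by copies of $Q$. As above, the result is a basis with no free layout with one block. By Theorem~\ref{thm:blocks} and Lemma~\ref{lem:Q}, every free layout puts the two copies of $Q$ in different blocks. So no split graph is an odd pseudoforest, although the graph has no three disjoint odd cycles of length at least $3$.
\end{remark}

We do not know whether every basis of $\cS_n$ has a single layout that is free in all odd characteristics at once. We also leave open whether independence in $\cS_n$ can be decided in deterministic polynomial time.

\end{document}
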